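\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf All Jordan types of the Bose-Einstein exceptional point realized via
isospectral, $\PT$-symmetric and exactly solvable Bose-Hubbard-type models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

The $N$ energy levels of the linear $\PT$-symmetric Bose-Hubbard model merge in a
single Jordan block. Direct sums of rescaled copies of the model are known to
reproduce the same spectrum with $K>1$ blocks, but they reach a vanishing fraction
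of the partitions of $N$. We determine all the partitions that can occur when the
spectrum, the gain-loss term and $\PT$ symmetry are kept and only the hopping is
changed. For Hermitian hopping the necessary and sufficient condition is
$K\le\lceil N/2\rceil$. For real hopping there is exactly one further restriction:
when $N\equiv2\pmod4$, the partitions $[N-r,1,\dots,1]$ with an odd number $r$ of
units are forbidden. Both restrictions persist for an arbitrary analytic dependence
on the coupling. The proof is constructive, supplies the eigenvectors, and applies
to every nondegenerate up-down symmetric spectrum.

\subsection*{Keywords}

Bose-Hubbard model; exceptional points; geometric multiplicity; Jordan type;
reciprocity; isospectral matrix pencils

\section{Introduction}

A $\PT$-symmetric Hamiltonian can keep a real spectrum up to an exceptional point
(EP), where it ceases to be diagonalizable \cite{BB,Kato}. The linear two-mode
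Bose-Hubbard (BH) model of Graefe et al.\ \cite{Uwe} is a solvable many-body
example. With $N-1$ bosons, its $N$ states coalesce into one Jordan block.

Znojil \cite{Z} interpreted this collapse as a Bose-Einstein condensation (BEC) and
asked for models with the same spectrum in which $K>1$ eigenvectors survive. He
constructed them as direct sums of rescaled BH matrices and classified these sums.
Related constructions appear in \cite{Zclust,Zconf}. The classification is
exhaustive within that ansatz, but many Jordan types are missing from it. Every
summand of odd size contains the zero level, so at most one Jordan block can be odd.
Equidistance of the summands excludes further types. The first partitions listed in
\cite{Z} as unrealized are $[3,3]$, $[5,3]$, $[4,4]$ and $[3,3,2]$.

EPs with several blocks have since been characterized and realized in particular
lattices \cite{Bid}. Their mutual conversions have been classified, also under
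pseudo-Hermitian symmetry \cite{Starkov}. The Jordan forms available to a single
$\PT$-symmetric matrix are known as well \cite{Deng}. These results do not prescribe
the spectrum along a path to the EP. Under that constraint, the set of possible
Jordan types has, to our knowledge, not been determined.

We determine it here for every $N$. In particular, all the partitions missing from
\cite{Z} are realized, with all the symmetries required there.

\section{Bose-Einstein condensation at a fixed spectrum}

\subsection{The Bose-Hubbard model and its isospectral partners}

Write $N=2m+\delta$ with $\delta\in\{0,1\}$, and fix $0<n_1<\dots<n_m$. Let $\cS$
consist of the numbers $\pm n_j$, together with $0$ if $\delta=1$. Let $D$ be the
diagonal matrix listing $\cS$ in decreasing order, and let $\mathcal P$ be the
antidiagonal unit matrix. Time reversal is complex conjugation. We call
\begin{equation}\label{H}
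H(\gamma)=A-\ii\gamma D,\qquad A=A^\dagger=\mathcal P\bar A\mathcal P,
\end{equation}
\emph{admissible} if its eigenvalues are
\begin{equation}\label{spec}
E_n(\gamma)=n\sqrt{1-\gamma^2},\qquad n\in\cS,\quad 0\le\gamma<1 .
\end{equation}
We call it \emph{reciprocal} if, in addition, $A$ is real, so that $H(\gamma)$ is
complex symmetric.

The BH model has $\cS=\{1-N,3-N,\dots,N-1\}$ and a tridiagonal $A$ with zero diagonal
and off-diagonal entries $\sqrt{k(N-k)}$, $k=1,\dots,N-1$ \cite{Uwe}. This model and
all the direct sums of \cite{Z} are reciprocal.

\subsection{Patterns of the collapse}

The matrix $H(1)$ is nilpotent. The sizes of its Jordan blocks form a partition
$\pi=[M_1,\dots,M_K]$ of $N$, which we call the \emph{type} of the model. Unlike
\cite{Z}, we allow parts equal to $1$, and we write $1^r$ for $r$ such parts. A
\emph{forbidden hook} is a partition
\[
[N-r,1^r]\qquad\text{with $r$ odd and }N\equiv2\pmod 4 .
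\]

\begin{thm}\label{main}
Let $\cS$ be as above, and let $\pi$ be a partition of $N$ with $K$ parts.
\begin{enumerate}
\item[(a)] An admissible model of type $\pi$ exists if and only if
$K\le\lceil N/2\rceil$.
\item[(b)] A reciprocal model of type $\pi$ exists if and only if
$K\le\lceil N/2\rceil$ and $\pi$ is not a forbidden hook.
\item[(c)] The condition in (a) is necessary for every matrix family that is analytic
at $\gamma=1$ and has spectrum \eqref{spec}. The conditions in (b) are necessary for
every such family of complex symmetric matrices.
\end{enumerate}
\end{thm}

A partition with all parts at least $2$ always satisfies the conditions in (b).

\subsection{A real form of the problem}

Put $T=(A-\ii D)/2$ and $t=(1-\gamma)/(1+\gamma)$. Then
$H(\gamma)=(1+\gamma)(T+tT^\dagger)$, and \eqref{spec} is equivalent to
\begin{equation}\label{f}
\det(\lambda-T-tT^\dagger)=f(t,\lambda):=\lambda^\delta\prod_{j=1}^m(\lambda^2-n_j^2t).
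\end{equation}
The type of the model is the Jordan type of $T$. By a \emph{mirror} of a real matrix
$T$ we mean a real symmetric matrix $\Pi$ with $\Pi^2=1$ and $\Pi T\Pi=T^\tp$.

\begin{lemma}\label{real}
If a real matrix $T$ satisfies \eqref{f}, then a $\gamma$-independent unitary
transformation turns $(1+\gamma)T+(1-\gamma)T^\tp$ into an admissible model. If $T$
has a mirror, this model can be taken reciprocal.
\end{lemma}

\begin{proof}
The family equals $A_0-\ii\gamma D_0$, with $A_0=T+T^\tp$ and $D_0=\ii(T-T^\tp)$.
Equation \eqref{f} at $t=-1$ shows that the Hermitian matrix $D_0$ has spectrum $\cS$.
Since $\bar D_0=-D_0$, it has an orthonormal eigenbasis with $u_{-n}=\bar u_n$. In this
basis $D_0$ becomes $D$, and the reality of $A_0$ becomes
$A=\mathcal P\bar A\mathcal P$.

Given a mirror, the antiunitary involution $Cx=\Pi\bar x$ commutes with $A_0$ and
$D_0$. If $N$ is odd, then $\Pi u_0=\pm u_0$, and we choose the sign of $\Pi$ so that
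$Cu_0=u_0$. For $n>0$ we choose the phase of $u_n$ so that $Cu_n=u_n$. Then also
$C\bar u_n=\bar u_n$. The matrix elements of $A_0$ between vectors fixed by $C$ are real.
\end{proof}

\section{The missing patterns at small $N$}\label{small}

The examples in this section have the equidistant BH spectrum. They are not needed in
the general proof.

\subsection{Five bosons and the type $[3,3]$}

Cut the chain of sites $1,\dots,N$ into consecutive segments of lengths
$M_1,\dots,M_K\ge2$, in any order. Put $T_{k+1,k}=\sqrt{k(N-k)}$ if $k$ and $k+1$ lie
in the same segment, and $T_{k,k+1}=\sqrt{k(N-k)}$ otherwise. All other entries vanish.
The matrix $T+tT^\tp$ is tridiagonal, and its opposite off-diagonal entries have
products $tk(N-k)$ wherever the cuts are made. Hence \eqref{f} holds.

Let $T_0$ and $T_1$ be the lower and upper triangular parts of $T$. Since $T_1$ maps
first sites of segments to last sites, $T_0T_1=T_1T_0=T_1^2=0$. Thus $T^p=T_0^p$ for
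$p\ge2$. The columns of $T$ at the $K$ last sites vanish and the other columns are
independent, so $T$ and $T_0$ have equal rank. Therefore $T$ has Jordan blocks of sizes
$M_1,\dots,M_K$. If the sequence of lengths is palindromic, reversal of the chain is a
mirror.

For the lengths $(3,3)$, passing to the eigenbasis of $D_0$ gives
$D=\diag(5,3,1,-1,-3,-5)$ and, with suitable phases,
\[
A=\frac14\begin{pmatrix}
0&\sqrt5&0&-3\sqrt{10}&0&-15\\
\sqrt5&0&5\sqrt2&0&-3&0\\
0&5\sqrt2&0&6&0&-3\sqrt{10}\\
-3\sqrt{10}&0&6&0&5\sqrt2&0\\
0&-3&0&5\sqrt2&0&\sqrt5\\
-15&0&-3\sqrt{10}&0&\sqrt5&0
\end{pmatrix}.
\]

\subsection{Seven bosons and the type $[5,3]$}

At $N=8$ the lengths $(4,4)$ and $(3,2,3)$ supply two more missing types. For $[5,3]$,
let $T$ be the block shift
\[
\R\xrightarrow{\ v\ }\R^2\xrightarrow{\ Y\ }\R^2\xrightarrow{\ Y^\tp\eta\ }\R^2
\xrightarrow{\ v^\tp\ }\R,\qquad
v=\begin{pmatrix}5\\0\end{pmatrix},\quad
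Y=\frac1{5\sqrt2}\begin{pmatrix}24&7\\0&15\end{pmatrix},
\]
with $\eta=\diag(1,-1)$. A mirror reverses the five spaces and acts as $\eta$ on the
middle one. On its two eigenspaces, $T+T^\tp$ is block off-diagonal, with the respective
blocks
\[
\begin{pmatrix}5&0\\24/5&7/5\end{pmatrix},\qquad\begin{pmatrix}5&0\\0&3\end{pmatrix}.
\]
Their singular values are $7,1$ and $5,3$. For a block shift and $t\neq0$, the matrix
$T+tT^\tp$ is similar to $\sqrt t\,(T+T^\tp)$, so \eqref{f} holds. Finally, $T$ has rank
$6$ and $T^4\ne0=T^5$, so its type is $[5,3]$.

\section{BEC models of any dimension and any allowed type}

\subsection{Two obstructions}

We first prove part (c) of Theorem \ref{main}, which includes necessity in (a) and (b).
The matrix $X(t)=H(\gamma)/(1+\gamma)$ is analytic at $t=0$ and has characteristic
polynomial $f$.

Since $X(0)$ has rank $N-K$, constant row operations make $K$ rows of $\lambda-X(t)$
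vanish at $t=\lambda=0$. At that point the determinant therefore vanishes to order at
least $K$, and every entry of the adjugate vanishes to order at least $K-1$. The order of
$f$ is $m+\delta$. This proves $K\le\lceil N/2\rceil$.

Now let $X(t)$ be symmetric, let $N$ be even, and let $X(0)$ have type $[M,1^r]$. The
symmetric matrix $X(0)^{M-1}$ is nonzero, so there is a vector $v$ with
$c=v^\tp X(0)^{M-1}v\ne0$. Put
\[
\Phi(t,\lambda)=v^\tp\adj(\lambda-X(t))\,v .
\]
This function vanishes to order at least $K-1=r$ at the origin, and
\[
\Phi(0,\lambda)=\sum_{p=0}^{M-1}\lambda^{N-1-p}\,v^\tp X(0)^pv
=c\lambda^r+O(\lambda^{r+1}).
\]
Consequently
\begin{equation}\label{ord}
\Phi(z^2,nz)=c\,n^rz^r+O(z^{r+1}),\qquad n\in\cS ,
\end{equation}
and every $n$ here is nonzero.

For small $z\ne0$ the eigenvalues $nz$ of $X(z^2)$ are distinct. Its eigenvectors can
thus be normalized by $\psi_n^\tp\psi_{n'}=\delta_{nn'}$, and then
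\[
\Phi(z^2,nz)=(\psi_n^\tp v)^2\prod_{n'\ne n}(nz-n'z).
\]
Consider the analytic function $\Delta(t)=\det[v,Xv,\dots,X^{N-1}v]$. Evaluating it in
the basis $\psi_n$ by Vandermonde's formula gives
\[
\Delta(z^2)^2=\pm\prod_{n\in\cS}\Phi(z^2,nz).
\]
The order of the left side in $z$ is divisible by $4$. By \eqref{ord}, the order of the
right side is $Nr$. Hence $4$ divides $Nr$, which excludes the forbidden hooks. \qed

\subsection{From a local representation to the Hamiltonian}

The next lemma reduces existence to a problem about formal power series at the EP. Let
$\cO=\R[[t,\lambda]]$. A \emph{local representation} of $\pi=[M_1,\dots,M_K]$ is a $K$ by
$K$ matrix $S$ over $\cO$ such that
\begin{equation}\label{local}
\det S=\pm f,\qquad S(0,\lambda)=\diag(\pm\lambda^{M_1},\dots,\pm\lambda^{M_K}).
\end{equation}
The order of the parts is immaterial.

\begin{lemma}\label{global}
If $\pi$ has a local representation $S$, then some real $N$ by $N$ matrix $T$ of type
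$\pi$ satisfies \eqref{f}. If $S$ is symmetric, $T$ can be chosen to have a mirror.
\end{lemma}

\begin{proof}
\emph{Step 1: a module.} Put $\cM=\cO^K/S\cO^K$. It is annihilated by $f$, so by
Weierstrass division it is finitely generated over $\R[[t]]$. Multiplication by $t$ is
injective on $\cM$. Indeed, $tx=Sy$ implies $y(0,\lambda)=0$, so $y=ty'$ and $x=Sy'$.
Moreover,
\[
\cM/t\cM=\bigoplus_{i=1}^K\R[\lambda]/(\lambda^{M_i}).
\]
Hence $\cM$ is free of rank $N$ over $\R[[t]]$, and $\lambda$ acts on $\cM/t\cM$ with
Jordan type $\pi$.

The ring $\R((t))[\lambda]/(f)$ is a product of fields $k_j$. For $j=1,\dots,m$ we have
$k_j=\R((z))$, with $t=z^2$ and $\lambda=n_jz$. For odd $N$ there is also $k_0=\R((t))$,
with $\lambda=0$. The space $W=\cM\otimes\R((t))$ is the sum of the cokernels of $S$ over
these fields. Each cokernel is nonzero, because $\det S=0$ in $k_j$. Since $W$ has
dimension $N$ over $\R((t))$, each is one-dimensional. A choice of basis vectors gives
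\begin{equation}\label{W}
\cM\subset W=\bigoplus_jk_je_j .
\end{equation}
In formulas for the component $j=0$ below, $z$ is to be read as $t$.

\emph{Step 2: a bilinear form.} This step is needed only for symmetric $S$. Let $B(x,y)$
be the coefficient of $\lambda^{N-1}$ in the remainder of $x^\tp\adj(S)y$ on division by
$f$. Since $\adj(S)S=\pm f$, this defines a symmetric $\R[[t]]$-bilinear form on $\cM$,
with $B(\lambda x,y)=B(x,\lambda y)$. Modulo $t$ it equals
$\sum_i\pm[\lambda^{M_i-1}](x_iy_i)$, where square brackets extract a coefficient. This
reduction is nondegenerate, so the Gram matrix of $B$ is invertible over $\R[[t]]$.

Extend $B$ to $W$. The projections onto the summands in \eqref{W} are polynomials in
$\lambda$, so the summands are orthogonal. For $j\ge1$, the value $B(xe_j,ye_j)$ is an
$\R((t))$-linear function of $xy$. It is therefore the even part of $c_j(z)xy$ for some
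Laurent series $c_j\ne0$. For $j=0$ it is $c_0xy$. Every nonzero real Laurent series is,
up to sign, a power of $z$ times a square. After rescaling $e_j$ we may thus assume that
$c_j=\epsilon_jz^{-a_j}$, with $\epsilon_j=\pm1$ and $a_j\in\mathbb Z$. The coefficient of
$t^0$ in $B$ is then
\[
\beta(x,y)=\sum_j\epsilon_j\,[z^{a_j}](x_jy_j).
\]
Because $\cM$ is stable under $t$, the condition $\beta(x,\cM)=0$ means
$B(x,\cM)\subset t\R[[t]]$. Invertibility of the Gram matrix now gives, for $x\in W$,
\begin{equation}\label{dual}
\beta(x,\cM)=0\iff x\in t\cM .
\end{equation}

\emph{Step 3: the matrix $T$.} Let $V\subset W$ be the space of vectors whose components
are Laurent polynomials. Give it the positive definite scalar product in which the
monomials $z^pe_j$ are orthonormal. Then
\[
t^*=t^{-1},\qquad\lambda^*=t^{-1}\lambda .
\]
Put $L=\cM\cap V$. This subspace is stable under $t$ and $\lambda$. Since $\cM$ is free of
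full rank, there is an $R$ such that $\cM$ contains every series of order at least $R$,
and all its elements have order at least $-R$. Hence $L/tL=\cM/t\cM$. For the same reason,
the orthogonal complement of $tL$ in $L$ can be taken within a finite span of monomials.
Thus
\[
L=E\oplus tL,\qquad E=L\cap(tL)^\perp,\qquad\dim E=N .
\]
Iterating gives $t^{-p}L=t^{-p}E\oplus\dots\oplus t^{p-1}E\oplus t^pL$. For large $p$, a
given vector of $V$ lies in $t^{-p}L$ and is orthogonal to $t^pL$. Therefore $V$ is the
orthogonal direct sum of the spaces $t^pE$, $p\in\mathbb Z$.

Let $x,y\in E$. Since $\lambda x\in L$, it has no component in $t^pE$ for $p<0$. For
$p\ge2$ we have
\[
\langle\lambda x,t^py\rangle=\langle x,t^{p-1}\lambda y\rangle=0,
\]
because $t^{p-1}\lambda y\in tL$. So $\lambda x=Tx+tT'x$ for two operators $T,T'$ on $E$.
Furthermore,
\[
\langle T'x,y\rangle=\langle\lambda x,ty\rangle=\langle x,\lambda y\rangle
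=\langle x,Ty\rangle,
\]
so $T'=T^\tp$. An orthonormal basis of $E$ is a basis of $V$ over $\R[t,t^{-1}]$, and in it
multiplication by $\lambda$ has the matrix $T+tT^\tp$. In the basis formed by $e_j,ze_j$ for
$j\geq1$, and by $e_0$ if present, its characteristic polynomial is visibly $f$. This proves
\eqref{f}. The operator $T$ is the one induced by $\lambda$ on $L/tL$, so it has type $\pi$.

\emph{Step 4: the mirror.} For symmetric $S$, define
$\Pi(z^pe_j)=\epsilon_jz^{a_j-p}e_j$. This is an orthogonal involution of $V$, and
\[
\beta(x,y)=\langle\Pi x,y\rangle,\qquad\Pi t\Pi=t^{-1},\qquad\Pi\lambda\Pi=\lambda^* .
\]
For $x\in V$, the conditions $\beta(x,\cM)=0$ and $\beta(x,L)=0$ agree, as one sees by
truncating series at high order. So \eqref{dual} says that $\Pi(tL)=L^\perp$, that is,
$\Pi L=(tL)^\perp$. It follows that $E=L\cap\Pi L$ is invariant under $\Pi$. Compressing
$\Pi\lambda\Pi=\lambda^*$ to $E$ gives $\Pi T\Pi=T^\tp$.
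\end{proof}

\subsection{Four families of building blocks: realization}\label{blocks}

For a partition of size $N$ with $K$ parts, put $\sigma=\lceil N/2\rceil-K$. A
\emph{building block} is a partition with $\sigma\ge0$ that has one of the following forms.
\begin{enumerate}
\item[I.] $[M,1^r]$, where at least one of $r$ and $\sigma$ is even.
\item[II.] $[M,M_2,1^r]$, where $M\ge M_2\ge3$ are odd and $r$ is even.
\item[III.] $[M,M_2,M_3,1]$, where $M\ge M_2\ge M_3\ge5$ are all $\equiv1\pmod4$.
\item[IV.] $[M,k,1^r]$, where $M\ge3$ and $r$ are odd and $k\ge2$ is even. We allow $k>M$.
If $k=2$, we require that $4$ divide $N$.
\end{enumerate}
In this subsection $N$, $m$, $K$ and $f$ refer to the building block itself.

\begin{lemma}\label{arrow}
For every choice of the levels, each building block has a symmetric local representation.
Each forbidden hook with $\sigma\ge0$ has a local representation.
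\end{lemma}

\begin{proof}
We use a bordered matrix
\[
S=\begin{pmatrix}
c&b_1^\tp&\cdots&b_s^\tp\\
b_1&\epsilon_1S_1&&\\
\vdots&&\ddots&\\
b_s&&&\epsilon_sS_s
\end{pmatrix},\qquad\epsilon_\nu=\pm1 ,
\]
in which the vectors $b_\nu$ are divisible by $t$. The symmetric blocks $S_\nu$, specified
below, are diagonal at $t=0$ and account for all parts except $M$. Their determinants $F_\nu$
are pairwise non-associate primes of the factorial ring $\cO$. Put $F=\prod_\nu F_\nu$ and
$q_\nu=b_\nu^\tp\adj(S_\nu)b_\nu$. Suppose that, for each $\nu$,
\begin{equation}\label{res}
g_\nu:=\frac{f}{\prod_{\mu\ne\nu}F_\mu}=-\epsilon_\nu q_\nu
\qquad\text{on the curve }F_\nu=0 .
\end{equation}
Then $f+\sum_\nu\epsilon_\nu q_\nu F/F_\nu$ is divisible by each $F_\nu$, and hence by $F$.
Let $c\in\cO$ be the quotient. Schur's formula gives
\[
\det S=\pm F\Bigl(c-\sum_\nu\epsilon_\nu q_\nu/F_\nu\Bigr)=\pm f .
\]
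The matrix $S(0,\lambda)$ is diagonal, and its determinant forces
$c(0,\lambda)=\pm\lambda^M$. Thus \eqref{local} holds. When $K=1$, this is simply $S=(f)$.

It remains to solve \eqref{res}. For the scalar blocks below, the curve is smooth and
$q_\nu=b_\nu^2$. The sign $\epsilon_\nu$ is free. It therefore suffices that, in a parameter
of the curve, \emph{the order of $g_\nu$ be even and at least twice the order of $t$}.

\emph{Choice of blocks.} In II we take the scalar block $\lambda^{M_2}-t$. In III we take
$\lambda^{M_2}-t$ and $\lambda^{M_3}-2t$. In IV, the part $k$ and one part $1$ are represented
together by
\begin{equation}\label{cusp}
\begin{pmatrix}\lambda&t\\t&\lambda^k\end{pmatrix},
\qquad\text{with determinant }\lambda^{k+1}-t^2 .
\end{equation}
Let $\ell$ be the number of remaining parts $1$. If $\sigma$ is even, we represent them by the
scalar blocks $\lambda-\alpha t$, $\alpha=1,\dots,\ell$. If $\sigma$ is odd, then $\ell$ is
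even. This is immediate in I, II and IV, while in III the number $\sigma$ is always even. For
odd $\sigma$ we use the pairs
\[
\lambda-\alpha t,\qquad\lambda-\alpha t-t^2,\qquad\alpha=1,\dots,\ell/2 .
\]
We call these $\ell$ blocks the unit blocks.

\emph{Unit blocks.} Use $t$ as the parameter. Then $f$ has order $\lceil N/2\rceil$. The
determinant of \eqref{cusp} has order $2$. Each other scalar block has order $1$, except that
the partner in a pair has order $2$. The denominator in \eqref{res} thus has order $K-2$ for
even $\sigma$ and $K-1$ for odd $\sigma$. So $g_\nu$ has order $\sigma+2$ or $\sigma+1$,
respectively. In both cases the order is even and at least $2$.

\emph{The other scalar blocks.} Use $\lambda$ as the parameter. Since $t$ has order $M_2$ or
$M_3$, which is at least $3$, the order of $f$ is $N$. Each unit block has order $1$. In II,
$g_\nu$ has order $N-r=M+M_2$. In III, each of the two blocks has order $M_3$ on the curve of
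the other, so $g_\nu$ has order $N-M_3-1=M+M_2$. This number is even and at least $2M_2$, as
required.

\emph{The block \eqref{cusp}.} Its curve is parametrized by $\lambda=\tau^2$, $t=\tau^{k+1}$.
Since $k+1$ is odd, this embeds $\cO/(\lambda^{k+1}-t^2)$ in $\R[[\tau]]$. For
$b=t\,(x(\lambda),y(\lambda))^\tp$ we find
\[
q=t^2(\lambda^kx^2-2txy+\lambda y^2)=w^2,\qquad
w=\tau^{k+2}y(\tau^2)-\tau^{2k+1}x(\tau^2).
\]
In particular, $w$ can be any series of order at least $2k+1$, plus any monomial of even
degree at least $k+2$. We need such a $w$ with $w^2=\pm g$. Each of the $r-1$ unit blocks has
order $2$ in $\tau$.

If $k=2$, then $f$ has order $3m$, and $g$ has order $3m-2(r-1)$. This is even because $m$ is
even. It is at least $9$ because $m\ge K=r+2$. Hence $w$ has order at least $5=2k+1$.

If $k\ge4$, then $g=\tau^{2(N-r+1)}(1+O(\tau^{k-3}))$. Its square root is
\[
w=\tau^{M+k+1}+O(\tau^{M+2k-2}).
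\]
The first exponent is even and at least $k+2$. The second is at least $2k+1$, since $M\ge3$.
This completes the symmetric cases.

\emph{Forbidden hooks.} Take the unit blocks $\lambda-\alpha t$, $\alpha=1,\dots,r$, with all
$\epsilon_\nu=1$. Each $g_\nu$ is a series in $t$ of order $\sigma+2\ge2$. Place $t$ in the
border row and $-g_\nu/t$ in the border column. Both entries are divisible by $t$, and the
argument above applies with their product $q_\nu=-g_\nu$.
\end{proof}

\subsection{Assembly of the building blocks}

\begin{lemma}\label{split}
Every partition with $\sigma\ge0$ that is not a forbidden hook is a union of building blocks,
at most one of which has odd size.
\end{lemma}

\begin{proof}
Let $r$ be the number of units, that is, of parts equal to $1$. Call a part $M\ge2$
\emph{long}, and call $M-2$ its \emph{capacity}. For a partition of even size, $\sigma\ge0$
means that $r$ does not exceed the total capacity. Also, the number of long odd parts has the
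same parity as $r$.

\emph{Case A: $N$ and $r$ even.} Group the long odd parts in pairs, and leave each even part
alone. Every group has even capacity. Distribute the units among the groups two at a time,
without exceeding any capacity. This produces blocks I and II.

\emph{Case B: $N$ even and $r$ odd.} There is a long odd part $M$. In each of the following
subcases we remove blocks so that the remainder is empty or falls under Case A.

Suppose first that there is an even part $k$. Remove $[M,k,1^{r'}]$, where
$r'=\min(r,M+k-4)$ is odd. This is a block IV, unless $k=2$ and its size is $\equiv2\pmod4$.
In that event it is the union of $[2]$ and $[M,1^{r'}]$. The latter has size divisible by $4$
and an even number of parts, so its $\sigma$ is even. Both are blocks I.

Suppose next that $M$ is the only long part. The hook is not forbidden, so $4$ divides $N$. It
is then itself a block I.

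Otherwise there are at least three long parts, all odd. If $r=1$ and all of them are
$\equiv1\pmod4$, remove a block III. If not, choose $M$ arbitrarily when $r\ge3$, and choose
$M\equiv3\pmod4$ when $r=1$. Let $r'$ be the largest integer with
\[
r'\le\min(r,M-2),\qquad r'\equiv M-2\pmod4 .
\]
Then $r'$ is positive and odd, and $4$ divides $M+r'$. So $[M,1^{r'}]$ is a block I, and we
remove it. Either $r'=M-2$, or at most two units remain while the remaining capacity is at
least two. In both cases the remainder has $\sigma\ge0$.

\emph{Case C: $N$ odd.} If $r=0$, remove one odd part as a block I and apply Case A. If $r>0$,
remove the block $[1]$. The remainder has even size and $\sigma\ge0$, so Case A or B applies
unless it is a forbidden hook. In that event the original partition is a hook with $r$ even,
which is a block I.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
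Let $\pi$ satisfy the conditions in (b), and decompose it by Lemma \ref{split}. Distribute the
pairs $\pm n_j$ among the building blocks according to their sizes. If there is a block of odd
size, give it the level $0$. Lemmas \ref{arrow} and \ref{global} supply a real matrix and a
mirror for each block. The direct sum of these matrices has type $\pi$, satisfies \eqref{f} and
has a mirror. Lemma \ref{real} turns it into a reciprocal model, which proves (b).

For (a), only the forbidden hooks with $\sigma\ge0$ remain. They follow from Lemmas
\ref{arrow}, \ref{global} and \ref{real}, used without a mirror.
\end{proof}

\section{Physical content of the new models}

\subsection{Exact solvability}

The energies are given by \eqref{spec}, and the construction also yields the eigenvectors. Let
$x_1,\dots,x_N$ be an orthonormal basis of the space $E$ in Lemma \ref{global}. Let $\rho_j(z)$
be the row formed by their $j$-th components. The $j$-th component of
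$\lambda x_a=\sum_b(T+tT^\tp)_{ba}x_b$ reads
\[
\rho_j(z)\,(T+z^2T^\tp)=n_jz\,\rho_j(z),\qquad z=\sqrt{\frac{1-\gamma}{1+\gamma}} .
\]
The row $\rho_j(-z)$ belongs to the level $-n_j$, and $\rho_0$ to the zero level. These rows
are nonzero for $z\ne0$, because $E$ generates $V$ over $\R[t,t^{-1}]$. All left eigenvectors
are thus Laurent polynomials in $z$. After the change of basis that makes the model reciprocal,
their transposes are the right eigenvectors.

Only finitely many terms of each series affect $E$. The Hamiltonian is therefore obtained by
finitely many arithmetic operations and square roots.

\subsection{The role of reciprocity}

The first type that satisfies the bound on $K$ but is excluded by reciprocity is $[5,1]$, with
five bosons. It can be reached with complex hopping amplitudes. By Theorem \ref{main}(c), no
change of basis analytic at $\gamma=1$ makes such a family symmetric. The obstruction belongs
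to the path towards the EP, since any single matrix is similar to a complex symmetric one.

Isospectral models of different types can also respond differently to perturbations. Under a
generic perturbation of size $\varepsilon$ at the EP, a block of size $M_i$ splits on the scale
$\varepsilon^{1/M_i}$ (see \cite{Starkov} and the references there).

\section{Combinatorics of the realizable types}

Let $p(N)$ be the number of partitions of $N$. Consider a partition with $K>\lceil N/2\rceil$
parts and subtract $1$ from each part. This gives a bijection with the partitions of the
integers $N-K<\lfloor N/2\rfloor$. The number of forbidden hooks with $K\le\lceil N/2\rceil$ is
$h(N)=(N-2)/4$ if $N\equiv2\pmod4$, and $h(N)=0$ otherwise. The number of types of reciprocal
models is therefore
\begin{equation}\label{count}
\mathcal R(N)=p(N)-\sum_{j=0}^{\lfloor N/2\rfloor-1}p(j)-h(N).
\end{equation}
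Table \ref{tab} compares the first values with the lists in \cite{Z}.

\begin{table}[h]
\centering
\caption{Numbers of distinct Jordan types for the BH spectrum.}\label{tab}
\vspace{2mm}
\begin{tabular}{|l|ccccccc|}
\hline
$N$&2&3&4&5&6&7&8\\
\hline
direct sums of \cite{Z}&1&1&2&2&3&4&4\\
reciprocal models, all parts $\ge2$&1&1&2&2&4&4&7\\
all reciprocal models, $\mathcal R(N)$&1&2&3&5&6&11&15\\
\hline
\end{tabular}
\end{table}

The direct sums of \cite{Z} have at most one odd part, so they reach at most
$N\,p(\lfloor N/2\rfloor)$ types. By the estimate $\log p(N)\sim\pi\sqrt{2N/3}$ \cite{HR}, this
is at most $p(N)^{1/\sqrt2+o(1)}$. The same estimate and \eqref{count} give
$\mathcal R(N)/p(N)\to1$. The realized fraction of all partitions thus tends to zero for the
direct sums and to one for the full reciprocal class.

\section{Discussion}

\subsection{Related mathematics}

Condition \eqref{f} implies that the spectrum of $e^{\ii\theta}T+e^{-\ii\theta}T^\dagger$ does
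not depend on $\theta$. Equivalently, the Kippenhahn curve of $T$ consists of concentric
circles. Poon and Woerdeman \cite{Poon} gave criteria for this property, and Shen \cite{Shen}
recently studied how it differs from rotational invariance. Theorem \ref{main} determines the
Jordan forms of such matrices when the spectrum of $T+T^\dagger$ is prescribed and simple.

Several of our tools are borrowed. Step 3 of Lemma \ref{global} is the wandering-subspace
argument for shift-invariant subspaces \cite{Halmos}, which also underlies the Grassmannian
model of loop groups \cite{PS}. Lattices stable under a matrix over Laurent series, and the
Jordan types induced on their reductions, are studied in the theory of affine Springer fibres
\cite{KL,Chua}. Unimodular trace forms were used by Hanselka \cite{Han} to build symmetric
matrices with a given characteristic polynomial. Local and global determinantal representations
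of singular curves are compared in \cite{KV}. The bordered matrix in Lemma \ref{arrow} is a
two-variable form of a classical inverse eigenvalue construction \cite{BG}. What we add is the
simultaneous control of the Jordan type, reciprocity and $\PT$ symmetry, together with the
exact list of exceptions.

\subsection{Scope of the classification}

We have classified Jordan types. A given type may be shared by several inequivalent
Hamiltonians, and we have not enumerated these. In particular, we do not address the question
in \cite{Z} of a recurrence for the number of direct sums. Our hopping matrices need not be
sparse. As in \cite{Z}, their entries beyond the first off-diagonal describe the simultaneous
transfer of several bosons between the two modes.

\section{Summary}

With the BH spectrum and gain-loss term fixed, a $\PT$-symmetric model can collapse into exactly
those Jordan types that have at most $\lceil N/2\rceil$ blocks. Real hopping reaches all of them
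except the hooks $[N-r,1^r]$ with $r$ odd and $N\equiv2\pmod4$. This realizes every partition
considered in \cite{Z}, adds the types with blocks of size one, and removes the assumption of
equidistant levels. Allowing any other analytic dependence on $\gamma$ does not enlarge either
list.

\end{document}
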